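\documentclass{llncs}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\NP}{\ensuremath{\mathbb{NP}}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cZ}{{\cal Z}}
\newenvironment{myproof}{\begin{proof}}{\qed\end{proof}}
\newtheorem{clai}{Claim}

\title{Weighted Efficient Domination for $P_6$-Free Graphs in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An \emph{efficient dominating set} (\emph{e.d.}) of a graph is a set of vertices whose closed neighborhoods partition the vertex set. The \emph{Weighted Efficient Domination} (WED) problem asks for an e.d.\ of minimum weight.

We give a deterministic $O(n+m)$ time algorithm for WED on $P_6$-free graphs. The best previous bound was $O(n^5m)$, and the problem is \NP-hard on $P_7$-free graphs. Hence, for every connected graph $F$, WED on $F$-free graphs is either solvable in linear time or \NP-hard.

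We also obtain linear time for $(P_2+P_4)$-free graphs and for $\{2P_3,S_{1,2,2}\}$-free graphs. This covers every hereditary class for which Brandst\"adt, Milani\v c and Nevries gave a polynomial time algorithm.
\end{abstract}

\noindent{\small\textbf{Keywords}: efficient domination; perfect code; $P_6$-free graphs; linear time algorithm.}

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ vertices and $m$ edges. A set $D\subseteq V$ is an \emph{efficient dominating set} (\emph{e.d.}) if every closed neighborhood contains exactly one vertex of $D$. These sets go back to Biggs \cite{Biggs}, who called them perfect codes. Deciding whether one exists is the ED problem, a special case of Exact Cover. We study its optimization version.

\begin{center}
\fbox{\parbox{0.88\linewidth}{
{\sc Weighted Efficient Domination (WED)}\\[.6ex]
\emph{Instance:} A graph $G=(V,E)$ and a function $\omega:V\to\mathbb{N}$.\\
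\emph{Task:} Return an e.d.\ $D$ minimizing $\omega(D)$, or report that none exists.}}
\end{center}

A graph is \emph{$F$-free} if none of its induced subgraphs is isomorphic to $F$. We write $P_k$ for the path on $k$ vertices, $F+F'$ for a disjoint union, and $sF$ for $s$ disjoint copies of $F$. The graph $S_{1,2,2}$ is a $P_5$ with a pendant vertex attached to its middle vertex.

ED is \NP-complete for bipartite graphs and for chordal graphs \cite{YL}, and also for claw-free graphs and for $2P_3$-free, hence $P_7$-free, graphs (see \cite{BMN}). Brandst\"adt, Milani\v c and Nevries \cite{BMN} solved WED in polynomial time on five subclasses of $P_7$-free graphs and left the $P_6$-free case open. Brandst\"adt and Giakoumakis \cite{BG} improved several of their time bounds, and the $P_5$-free case was later solved in linear time \cite{Bra,BM}. The $P_6$-free case was shown to be polynomial by Lokshtanov, Pilipczuk and van Leeuwen \cite{LPL} and, independently, by Brandst\"adt and Mosca \cite{BM}, whose algorithm takes time $O(n^5m)$.

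We solve all these cases in linear time (Theorems \ref{thm:p6}, \ref{thm:p2p4} and \ref{thm:2p3}). Table~\ref{tab} compares the bounds.

\begin{table}[htb]
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\hline
Forbidden & In \cite{BMN} & Best previous & Here\\
\hline
$2P_2$ & $O(n+m)$ & $O(n+m)$ \cite{BMN} & $O(n+m)$\\
$P_5$ & $O(nm)$ & $O(n+m)$ \cite{Bra,BM} & $O(n+m)$\\
$P_6,\ S_{1,2,2}$ & $O(n^2m)$ & $O(\delta m)$ \cite{BG} & $O(n+m)$\\
$P_6$ & open & $O(n^5m)$ \cite{BM} & $O(n+m)$\\
$P_2+P_4$ & $O(nm)$ & $O(\delta m)$ \cite{BG} & $O(n+m)$\\
$2P_3,\ S_{1,2,2}$ & $O(n^5)$ & $O(\delta n^3)$ \cite{BG} & $O(n+m)$\\
\hline
\end{tabular}
\medskip
\caption{Time bounds for WED on connected graphs of minimum degree $\delta$.}
\label{tab}
\end{table}

The general method of \cite{BMN,BG,BM} tries at least $\delta+1$ vertices as a member of the solution and examines the distance levels of each. We start instead from an edge whose ends are dominated by different solution vertices, and show that a constant number of candidates for such an edge suffices. The second main tool is a linear time algorithm for a restricted Exact Cover problem.

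Some ingredients come from earlier work. The reduction of components to their universal vertices is used in \cite{BMN}. Lemma~\ref{lem:paths}, the choice of the vertex $b$ in Section~\ref{sec:finish}, and the plan of reducing to a union of cliques follow \cite{BM}. Lemma~\ref{lem:cross} adapts the path argument of Gy\'arf\'as \cite{Gya}.

Our algorithms assume that the input belongs to the stated class. Unlike most algorithms in \cite{BMN}, they are not claimed to be robust: on other inputs, any set they return is an e.d., but they may miss the optimum or fail to find an e.d.

Section~\ref{sec:basic} contains the common framework, and Section~\ref{sec:trans} the Exact Cover algorithm. Sections \ref{sec:p6}, \ref{sec:p2p4} and \ref{sec:2p3} treat the three graph classes. Section~\ref{sec:limits} gives the dichotomy and shows why it needs a restriction on $F$.

\section{Basic Notions and Results}\label{sec:basic}

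Graphs are finite, simple, and given by adjacency lists. Weights can be added, subtracted and compared in constant time. For $S\subseteq V$, let $N(S)$ be the set of vertices outside $S$ with a neighbor in $S$, and let $N[S]=S\cup N(S)$. We identify a vertex set with the subgraph it induces when speaking of connectedness and components.

A vertex \emph{sees} its neighbors and \emph{misses} the other vertices. A vertex $x\notin S$ is \emph{complete} to $S$ if it sees all of $S$, \emph{misses} $S$ if it sees no vertex of $S$, and \emph{splits} $S$ otherwise. A vertex that splits a connected set splits one of its edges. Two disjoint sets are \emph{anticomplete} if no edge joins them. A vertex $x\in S$ is \emph{universal} in $S$ if $S\subseteq N[x]$. A set $M\subseteq Q$ is a \emph{module} of $Q$ if no vertex of $Q\setminus M$ splits $M$.

Given disjoint vertex sets, counting neighbors yields in linear time the universal vertices of each set and, for every vertex, the sets to which it is complete. We use this without further mention.

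Let $D$ be an e.d. The sets $N[d]$, $d\in D$, are its \emph{cells}, and $x^*$ denotes the vertex of $D$ in $N[x]$. Clearly,
\begin{equation}\label{eq:one}
\text{if $S\subseteq N[x]$ for some vertex $x$, then $|D\cap S|\le 1$.}
\end{equation}
If $Q$ is connected and $M\ne Q$ is a nonempty module of $Q$, then some vertex of $Q\setminus M$ is complete to $M$. Therefore,
\begin{equation}\label{eq:module}
\text{every module $M\neq Q$ of a connected set $Q$ satisfies $|D\cap M|\le 1$.}
\end{equation}

\subsection*{An Algorithmic Framework for the WED Problem}

Components can be treated separately, so let $G$ be connected. Suppose that $G$ has an e.d., and fix one of minimum weight, $D$.

We say that an object \emph{can be guessed} if we can compute in linear time a list of $O(1)$ candidates that contains it. Each algorithm makes $O(1)$ guesses and runs once for every combination of candidates. A run is abandoned if one of its steps is undefined or exceeds its linear time bound. We test every set produced and return a lightest e.d.\ among them. Thus it suffices to show that \emph{the run with correct guesses takes linear time and produces an e.d.\ of weight at most $\omega(D)$}.

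\begin{lemma}\label{lem:pair}
Given $Y\subseteq V$, one can find in linear time a lightest pair $\{x,x'\}$ such that $N[x]$ and $N[x']$ partition $Y$, if there is such a pair.
\end{lemma}
\begin{myproof}
For each $x$ with $N[x]\subseteq Y$, write $N[x]$ as an increasing string over $\{1,\dots,n\}$. If $2|N[x]|\ge |Y|$, also write $Y\setminus N[x]$, which takes time $O(|Y|)=O(|N[x]|)$. The strings have total length $O(n+m)$ and can be sorted lexicographically in time $O(n+m)$ \cite{AHU}. In every feasible pair, one vertex $x$ satisfies $2|N[x]|\ge|Y|$, and its second string equals the first string of $x'$. So in each group of equal strings it suffices to combine a lightest owner of a first string with a lightest owner of a second string.
\end{myproof}

If $|D|=1$, we take a lightest universal vertex. If $|D|=2$, we apply Lemma~\ref{lem:pair} with $Y=V$. \emph{From now on, $|D|\ge3$.}

A \emph{cross edge} is an edge whose ends lie in different cells. If $uy$ is a cross edge, then $u,y\notin D$ and $u^*,u,y,y^*$ is an induced path. The next lemma applies to all three of our classes.

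\begin{lemma}\label{lem:cross}
If $G$ is $P_7$-free, then a cross edge can be guessed.
\end{lemma}
\begin{myproof}
Let $x_1$ be any vertex and $Q_0=V$. In round $i\ge1$, put $S_i=\{x_1,\dots,x_i\}$ and let $\cQ_i$ be the set of components of $Q_{i-1}\setminus N[x_i]$. These are also components of $V\setminus N[S_i]$. Choose $p_i\in N[S_i]$ complete to as many members of $\cQ_i$ as possible. If $p_i\notin S_i$, record an edge joining $p_i$ to $S_i$.

If $p_i$ is complete to all members of $\cQ_i$, stop. Otherwise let $Q_i$ be a member to which $p_i$ is not complete. Since $Q_{i-1}$ is connected and meets $N[x_i]$, some $x_{i+1}\in Q_{i-1}\cap N(x_i)$ has a neighbor in $Q_i$. Record the edge $x_ix_{i+1}$. The path $x_1,\dots,x_{i+1}$ is induced, so the process stops in round $6$ at the latest.

Suppose that no recorded edge is a cross edge. Then all $x_i$ and $p_i$ lie in one cell $N[q]$, and $D\cap N[S_i]=\{q\}$. Assume that $Q_{i-1}$ meets $D\setminus\{q\}$, as $Q_0$ does. Then some member of $\cQ_i$ meets $D$, and $p_i$ is complete to no such member. The vertex $q$ is complete to every member that avoids $D$. By its choice, $p_i$ is therefore complete exactly to the members that avoid $D$. So round $i$ does not stop, and $Q_i$ meets $D\setminus\{q\}$. By induction the process never stops, a contradiction.
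\end{myproof}

Throughout Sections \ref{sec:p6}--\ref{sec:2p3}, $uy$ is a cross edge and
\begin{gather*}
d_1=u^*,\qquad d_2=y^*,\qquad D'=D\setminus\{d_1,d_2\},\qquad W=V\setminus(N[u]\cup N[y]),\\
W_1=W\cap N(d_1),\qquad W_2=W\cap N(d_2),\qquad W_0=W\setminus(W_1\cup W_2).
\end{gather*}
Then $\emptyset\ne D'\subseteq W_0$, and $w^*\in D'$ for all $w\in W_0$. The algorithms know $u$, $y$ and $W$, but not the partition of $W$. We also guess the order of $u$ and $y$, so we may use the symmetry between them.

\section{A Restricted Exact Cover Problem}\label{sec:trans}

A \emph{frame} consists of pairwise disjoint vertex sets $K_0,\dots,K_r$ and $B_0$. A \emph{transversal} is a tuple $T=(t_0,\dots,t_r)$ with $t_i\in K_i$. For $B'\subseteq B_0$, it is \emph{$B'$-exact} if every vertex of $B'$ sees exactly one $t_i$. Two transversals $T,T'$ \emph{differ on $B'$ in position $i$} if $N(t_i)\cap B'\neq N(t'_i)\cap B'$. A frame is \emph{rigid} if, for every $B'\subseteq B_0$, any two $B'$-exact transversals differ on $B'$ in at most two positions.

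\begin{lemma}\label{lem:frame}
In a rigid frame, a lightest $B_0$-exact transversal, if there is one, can be found in linear time.
\end{lemma}

For $B'\subseteq B_0$, partition each $K_i$ into \emph{blocks} of vertices with the same neighborhood in $B'$. A \emph{box} is a tuple of blocks, one from each $K_i$, whose transversals are $B'$-exact. The neighborhoods of the blocks of a box partition $B'$, so two boxes cannot differ in just one position. By rigidity, distinct boxes differ in exactly two positions.

\begin{clai}\label{cl:boxes}
If there are at least two boxes, then their number is at most $\deg(b)$ for some $b\in B'$.
\end{clai}
\begin{myproof}
Take distinct boxes $\alpha,\alpha'$. Some $b\in B'$ is dominated from different positions in $\alpha$ and $\alpha'$. Suppose that boxes $\beta,\beta'$ dominate $b$ by the same block, in position $\ell$. One of $\alpha,\alpha'$, say $\alpha$, dominates $b$ from a position $i\ne\ell$. Both $\beta$ and $\beta'$ differ from $\alpha$ in positions $i$ and $\ell$, and hence nowhere else. So $\beta$ and $\beta'$ can differ only in position $i$, which gives $\beta=\beta'$. Thus distinct boxes dominate $b$ by distinct blocks, each contained in $N(b)$.
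\end{myproof}

\noindent\emph{Proof of Lemma~\ref{lem:frame}.}
We may assume that no $K_i$ is empty. Start with $B'=\emptyset$ and the single box $(K_0,\dots,K_r)$, and add the vertices of $B_0$ to $B'$ \emph{in order of nondecreasing degree}. We maintain the blocks and all boxes. One box, the \emph{base}, is stored as an array. Every other box is stored by its two deviations from the base.

Let $c$ be the next vertex. By Claim~\ref{cl:boxes} and the choice of the order, there are at most $1+\deg(c)$ boxes both before and after $c$ is added. Call a block $C$ \emph{touched} if it meets $N(c)$, and \emph{full} if $C\subseteq N(c)$. In time $O(1+\deg(c))$, move the neighbors of $c$ in each touched block $C$ to a new block $C^+$, and let the remainder $C^-$ keep the name of $C$. For an untouched block, $C^-=C$. In the same time, list the touched blocks and the full blocks of the base.

The new boxes arise from old boxes $(C_0,\dots,C_r)$ by taking $C_i^+$ in one position $i$ and $C_j^-$ in all others, provided that all these sets are nonempty. Hence an old box has no successor if it has two or more full blocks, and one successor if it has exactly one. Otherwise it has one successor for each of its touched blocks. A box has at most two deviations from the base, so the two lists give its successors in time $O(1+\text{their number})$.

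Each successor is described by at most three deviations from the array. If there is no successor at all, there is no solution. Otherwise make one successor the new base. The deviations of any other successor from the new base are found by comparing at most six positions, and by rigidity only two remain. So adding $c$ takes time $O(1+\deg(c))$.

Finally, compute a lightest vertex of each block and the resulting weight of the base. The weight of any other box follows by two corrections. Return a lightest transversal of a lightest box. \qed

\section{The WED Problem for $P_6$-Free Graphs}\label{sec:p6}

\begin{theorem}\label{thm:p6}
For $P_6$-free graphs, the WED problem can be solved in time $O(n+m)$.
\end{theorem}

Let $G$ be $P_6$-free. The proof uses the following two observations (compare \cite{BM}).

\begin{lemma}\label{lem:paths}
\begin{enumerate}[(i)]
\item Let $R$ and $A$ be anticomplete, let $R$ be connected, and let $b\notin R\cup A$ split $R$. Then every component of $A\setminus N(b)$ is a module of $A$.
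\item Let $e,e'$ be anticomplete edges. Suppose that $b$ splits $e$ and misses $e'$, while $b'$ splits $e'$ and misses $e$. Then no connected set $C$ anticomplete to $e\cup e'$ satisfies $b,b'\in N(C)$.
\end{enumerate}
\end{lemma}
\begin{myproof}
(i) Otherwise some $a\in A\cap N(b)$ splits an edge of $A\setminus N(b)$. This edge, $a$, $b$, and an edge of $R$ split by $b$ induce a $P_6$.

(ii) Otherwise take a shortest path from $b$ to $b'$ with interior in $C$. Together with $e$ and $e'$, it forms an induced path on at least six vertices.
\end{myproof}

\subsection{Finding an Anchor}

A set $L$ is an \emph{anchor} if $d\in L\subseteq N[d]$ for some $d\in D$. We show that an anchor can be guessed. First,
\begin{equation}\label{eq:sep}
W_0 \text{ is anticomplete to } W_1\cup W_2, \text{ and every vertex of $W_1$ sees all of $W_2$.}
\end{equation}
\begin{myproof}
If $w_1\in W_1$ sees $w\in W_0$, then $d_2,y,u,d_1,w_1,w$ is an induced $P_6$. The case of $W_2$ is symmetric. If $w_1\in W_1$ misses $w_2\in W_2$, then $w_1,d_1,u,y,d_2,w_2$ is an induced $P_6$.
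\end{myproof}

Call a component of $W$ \emph{live} if it lies in $W_0$, and \emph{dead} if it lies in $W_1\cup W_2$. There is a live component. Every live component $L$ contains $w^*$ for all $w\in L$, so $N(L)\cap D=\emptyset$.

\begin{clai}\label{cl:live}
A set that is a live component or an anchor can be guessed.
\end{clai}
\begin{myproof}
List any two components of $W$, or the only one. This suffices unless there are at least two dead components. In that case, by (\ref{eq:sep}) and symmetry, we may assume that $W_2=\emptyset$. Then $d_1$ is complete exactly to the dead components.

Among the vertices of $V\setminus W$ that are not complete to all components of $W$, choose $p$ complete to as many as possible. By (\ref{eq:one}), $p$ is complete to at most one live component. Comparing $p$ with $d_1$ shows that $p$ is complete to all but at most one of the dead components. List two components to which $p$ is not complete, or the only one.

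Suppose that neither listing contains a live component. Then $p$ is complete to every component except one dead component. By (\ref{eq:one}), $D'$ consists of a single vertex $d_3$, and $p$ sees $d_3$. Moreover, there are nonadjacent $w,w'\in W_1$ such that $p$ sees $w$ and misses $w'$.

Put $Y=V\setminus N[W]$. This set avoids $d_1$ and $N[d_3]$, and it contains $y$ and $d_2$. So $Y$ is the union of $Y_1=Y\cap N(d_1)$ and $Y_2=Y\cap N[d_2]$. The vertex $p$ misses $d_2$. It misses every other $z\in Y_2$, since otherwise $d_2,z,p,w,d_1,w'$ is an induced $P_6$. No $z\in Y_1\setminus N(p)$ sees a vertex $z'\in Y_2$, since otherwise $d_3,p,w,d_1,z,z'$ is an induced $P_6$. Thus the component of $Y\setminus N(p)$ containing $y$ is $Y_2$, which is an anchor. We add this component to the list.
\end{myproof}

\begin{clai}\label{cl:anchor}
Given a live component $L$, an anchor can be guessed.
\end{clai}
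\begin{myproof}
If $|D\cap L|=1$, then $L$ is an anchor. So let $|D\cap L|\ge2$. Let $L'$ be the component of $V\setminus N[L]$ containing $u$. It contains $y$, $d_1$ and $d_2$, and $N(L')\subseteq N(L)$ avoids $D$. Choose any $t\in N(L)$. Then $t$ sees $u$ or $y$, so by (\ref{eq:one}) it splits both $L$ and $L'$.

Guess $Q\in\{L,L'\}$ with $t^*\notin Q$, and let $M$ be any component of $Q\setminus N(t)$. By Lemma~\ref{lem:paths}(i), with the other set as $R$, $M$ is a module of $Q$. Hence $|D\cap M|\le1$ by (\ref{eq:module}). For $x\in M$, the vertex $x^*$ lies in $Q$ and therefore misses $t$, so $x^*\in M$. Thus $M$ is an anchor.
\end{myproof}

\subsection{From an Anchor to an Optimal Solution}\label{sec:finish}

Let $L$ be an anchor, with $d_0\in L\subseteq N[d_0]$ and $d_0\in D$. Let $R$ consist of $L$ and all vertices complete to $L$, and put
\[ B=N(R),\qquad A=V\setminus N[R]. \]
Then $d_0\in R\subseteq N[d_0]$. So $R$ is connected and $D\setminus\{d_0\}\subseteq A$. Every vertex of $B$ splits $R$, since it is not complete to $L$. Hence Lemma~\ref{lem:paths}(i) applies to every vertex of $B$.

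\begin{clai}\label{cl:rigid}
Let $K_0\subseteq R$ and $K_1,\dots,K_r\subseteq A$ be pairwise anticomplete cliques, and let $B_0\subseteq B$. Then this frame is rigid.
\end{clai}
\begin{myproof}
Let $T,T'$ be $B'$-exact. If $b\in B'$ sees $t_i$ and $t'_j$ with $i\neq j$, call $\{i,j\}$ the \emph{pair} of $b$. In that case $b$ splits the edges $t_it_i'$ and $t_jt_j'$, and misses $t_\ell$ and $t'_\ell$ for all other $\ell$. The transversals differ on $B'$ exactly in the positions that belong to some pair. So it suffices to show that all pairs are equal.

Suppose that $b$ and $b'$ have distinct pairs. If these are $\{i,\ell\}$ and $\{j,\ell\}$, let $C=\{t_\ell,t'_\ell\}$. If they are disjoint, choose $i\ne0$ in the first and $j\neq0$ in the second, and let $C=R$. In both cases, $e=t_it'_i$ and $e'=t_jt'_j$ contradict Lemma~\ref{lem:paths}(ii).
\end{myproof}

Each component $Q$ of $A$ contains $x^*$ for all $x\in Q$. Call $Q$ \emph{large} if it has no universal vertex. Then $|D\cap Q|\ge2$, so every vertex of $N(Q)$ splits $Q$. Choose $b\in B$ with neighbors in as many large components as possible. Then
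\begin{equation}\label{eq:b}
b \text{ has a neighbor in every large component of } A.
\end{equation}
\begin{myproof}
Suppose that $b$ misses a large component $Q'$, and take $b'\in N(Q')\subseteq B$. By the choice of $b$, some large component $Q$ is split by $b$ and missed by $b'$. This contradicts Lemma~\ref{lem:paths}(ii) with $C=R$.
\end{myproof}

Let $X=A\cap N(b)$, and let $\cM$ be the set of components of $A\setminus X$. Every $M\in\cM$ is a module of $A$. Either some vertex of $X$ is complete to $M$, or $M$ is a component of $A$ and has a universal vertex by (\ref{eq:b}). In both cases $|D\cap M|\le1$. Put
\[ P_M=N[M]\cap A,\qquad K_M=\{x\in M \mid x \text{ is universal in } M\}, \]
and let $K_R$ be the set of universal vertices of $R$. Then $N[x]\cap A=P_M$ for all $x\in K_M$.

Let $q=b^*$. Then $q\in X$ or $q=d_0$, and $D\cap X\subseteq\{q\}$. Let $\cJ$ be the set of members of $\cM$ to which $q$ is complete. These avoid $D$. Every other $M\in\cM$ is missed by $q$ and so is dominated from within, by a single vertex $d_M\in K_M$. Thus
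\begin{equation}\label{eq:D}
D=\{d_0,q\}\cup\{d_M\mid M\in\cM\setminus\cJ\}.
\end{equation}
In particular, the sets $N[q]\cap A$ and $P_M$, $M\in\cM\setminus\cJ$, partition $A$; the first is empty if $q=d_0$. For $x\in X$, let $\cZ(x)$ be the set of members of $\cM$ to which $x$ is complete. Since $x$ sees at most one $d_M$,
\begin{equation}\label{eq:Z}
|\cZ(x)\setminus\cJ|\le1 \text{ for all } x\in X.
\end{equation}

We may be unable to guess $\cJ$, but we can guess it up to one member.

\begin{clai}\label{cl:types}
A family $\cZ\subseteq\cM$ of one of the following types can be guessed, together with its type:
\begin{enumerate}[1.]
\item $\cZ=\cJ$.
\item $\cZ=\cJ\setminus\{M_0\}$ for some $M_0\in\cJ$.
\item $\cZ=\cJ\cup\{M_0\}$ for some $M_0\notin\cJ$, and some $x_0\in X$ is complete to $M_0$ and to all but at most one of the members of $\cJ$.
\end{enumerate}
\end{clai}
\begin{myproof}
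List $\emptyset$, which covers the case $\cJ=\emptyset$. Otherwise $q\in X$ and $\cZ(q)=\cJ$. Choose $x_1\in X$ such that $\cZ_1=\cZ(x_1)$ is as large as possible, and list $\cZ_1$. If $\cJ\subseteq\cZ_1$, then $\cZ_1$ has type 1 or 3 by (\ref{eq:Z}).

Otherwise $|\cZ_1|=|\cJ|$, and $\cZ_1$ arises from $\cJ$ by exchanging one member for some $M'\notin\cJ$. Choose $x_2\in X$ such that $\cZ_2=\cZ(x_2)$ has the same size as $\cZ_1$ but is different from it. This is possible because $q$ qualifies. By (\ref{eq:Z}), $\cZ_2$ equals $\cJ$ or arises from $\cJ$ by one exchange. Hence $|\cZ_1\setminus\cZ_2|\le2$.

List $\cZ_1\cup\cZ_2$, and list $\cZ_1\setminus\{M\}$ for each $M\in\cZ_1\setminus\cZ_2$. If $M'\notin\cZ_2$, then $\cZ_1\setminus\{M'\}$ is listed and has type 2. If $M'\in\cZ_2$, then $\cZ_1$ and $\cZ_2$ omit different members of $\cJ$. So $\cZ_1\cup\cZ_2=\cJ\cup\{M'\}$ has type 3, with $x_0=x_1$.
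\end{myproof}

Given $\cZ$, put
\[ P=A\setminus\bigcup_{M\in\cM\setminus\cZ}P_M. \]
We distinguish the three types. Each frame below consists of pairwise anticomplete cliques, one in $R$ and the others in $A$. It is rigid by Claim~\ref{cl:rigid}, so Lemma~\ref{lem:frame} applies to it.

\medskip\noindent
\textbf{Case 1.} $\cZ=\cJ$.

Here $P=N[q]\cap A$. Take $B_0=B$ and the cliques $K_R$ and $K_M$, $M\in\cM\setminus\cZ$. If $P\neq\emptyset$, add the clique $\{x\in P\mid N[x]\cap A=P\}$. By (\ref{eq:D}), $D$ is a $B$-exact transversal. Every transversal dominates each vertex of $R\cup A$ exactly once, so every $B$-exact transversal is an e.d. A lightest one is therefore optimal.

\medskip\noindent
\textbf{Case 2.} $\cZ=\cJ\setminus\{M_0\}$.

If some $x\in X$ is complete to two members of $\cM\setminus\cZ$, then one of them is $M_0$ by (\ref{eq:Z}). We guess which one and continue with Case 1.

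Otherwise the sets $P$ and $P_M$, $M\in\cM\setminus\cZ$, partition $A$. We have $q\in X\cap P_{M_0}$ and $N[q]\cap A=P_{M_0}\cup P$. For $M\in\cM\setminus\cZ$, put
\[ K'_M=K_M\cup\{x\in X\cap P_M \mid N[x]\cap A=P_M\cup P\}. \]
Each vertex of $K_M'$ lies in $P_M$, dominates $P_M$, and has no neighbor in any other $P_{M'}$ with $M'\notin\cZ$. So these sets are pairwise anticomplete cliques. Take them together with $K_R\setminus N(b)$, and let $B_0=B$.

Again $D$ is a $B$-exact transversal. Any $B$-exact transversal contains exactly one neighbor of $b$, that is, exactly one vertex of $X$. It therefore dominates each vertex of $P$ exactly once. The same holds for $R$ and for each $P_M$ with $M\notin\cZ$, so it is an e.d. A lightest one is optimal.

\medskip\noindent
\textbf{Case 3.} $\cZ=\cJ\cup\{M_0\}$.

If $|\cZ|\le2$, we guess $M_0$ and continue with Case 1. So let $|\cJ|\ge2$, and write $d=d_{M_0}$. The vertex $x_0$ sees $d$ and is complete to a member of $\cJ$. Hence $q$, $d$, $x_0$ and all members of $\cZ$ lie in one component $Q$ of $A$, which we can read off from $\cZ$. We claim:
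\begin{equation}\label{eq:spot}
\text{if $w\in B$ is complete to all members of $\cZ$ except $M$, then $M=M_0$.}
\end{equation}
\begin{myproof}
Suppose that $M\in\cJ$. Then $w$ sees $d$ and so misses $q$. It also misses some $z\in M$. Take a vertex $z'$ in another member of $\cJ$. Then $z'$ sees $w$ and $q$ and misses $z$. So $z'$ splits the component of $A\setminus N(w)$ containing $q$ and $z$, contrary to Lemma~\ref{lem:paths}(i).
\end{myproof}

If there is a vertex $w$ as in (\ref{eq:spot}), we know $\cJ$ and continue with Case 1. Assume that there is none. Then
\begin{equation}\label{eq:inside}
\text{every vertex of $N(Q)$ sees $q$ or $d$.}
\end{equation}
\begin{myproof}
Suppose that $w\in N(Q)\subseteq B$ misses both. It is not complete to $M_0$, so by our assumption it also misses a vertex $z$ of some $M\in\cJ$. Let $H$ be the component of $A\setminus N(w)$ containing $q$ and $z$. By Lemma~\ref{lem:paths}(i), $H$ is a module of $Q$, and $H\ne Q$.

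The vertices of the other members of $\cJ$ see $q$ and miss $z$, so they lie in $H$. Each vertex of $M$ sees $q$ and misses those vertices, so $M\subseteq H$ as well. Now $x_0$ sees a vertex of $H$ and misses $q$, which gives $x_0\in H$. Finally, $d$ sees $x_0$ and misses $q$, so $d\in H$. Thus $H$ contains $q$ and $d$, contrary to (\ref{eq:module}).
\end{myproof}

By (\ref{eq:D}) and (\ref{eq:inside}), $N[q]$ and $N[d]$ partition the known set $Y=P\cup N(Q)$. Use Lemma~\ref{lem:pair} to find a lightest pair whose closed neighborhoods partition $Y$.

For the remaining vertices, take the cliques $K_R$ and $K_M$, $M\in\cM\setminus\cZ$, remove from them all vertices with a neighbor in $N(Q)$, and let $B_0=B\setminus N(Q)$. Then $D\setminus\{q,d\}$ is a $B_0$-exact transversal, and the closed neighborhoods of any $B_0$-exact transversal partition $V\setminus Y$. So a lightest such transversal and the pair together form an optimal e.d.

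\medskip
The algorithm for $|D|\ge3$ is summarized as follows.

\medskip\hrule\medskip
\noindent\textbf{Procedure:} \texttt{$P_6$-Free-WED}
\begin{enumerate}[(a)]
\item Guess a cross edge $uy$ (Lemma~\ref{lem:cross}).
\item Guess an anchor $L$ (Claims \ref{cl:live} and \ref{cl:anchor}), and compute $R$, $B$ and $A$.
\item Choose $b$, and compute $X$ and $\cM$.
\item Guess $\cZ$ and its type (Claim~\ref{cl:types}).
\item Return the set constructed in the corresponding case above.
\end{enumerate}
\hrule\medskip

\begin{lemma}
With correct guesses, \texttt{$P_6$-Free-WED} returns an optimal e.d.\ in time $O(n+m)$.
\end{lemma}
\begin{myproof}
\emph{Correctness} was shown in Cases 1--3.

\emph{Time bound:} Apart from one call each to Lemmas \ref{lem:pair} and \ref{lem:frame}, the procedure computes components, neighborhoods, and numbers of neighbors in disjoint sets, each a constant number of times. The sets $\cZ(x)$ have total size $O(m)$, and so the sets $P_M$ have total size $O(n+m)$. Once the vertices of $A$ are labeled by their part of the partition, the conditions on $N[x]\cap A$ in Cases 1 and 2 are tested in time $O(1+\deg(x))$, by checking labels and comparing cardinalities.
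\end{myproof}

Theorem~\ref{thm:p6} now follows from the framework of Section~\ref{sec:basic}.

\section{The WED Problem for $(P_2+P_4)$-Free Graphs}\label{sec:p2p4}

\begin{theorem}\label{thm:p2p4}
For $(P_2+P_4)$-free graphs, the WED problem can be solved in time $O(n+m)$.
\end{theorem}

Let $G$ be $(P_2+P_4)$-free. A \emph{third cell} for a cross edge is a cell containing neither of its ends. We have:
\begin{equation}\label{eq:third}
\text{if $ab$ is a cross edge and $c\notin D$ is in a third cell, then $c$ sees $a$ or $b$.}
\end{equation}
Indeed, otherwise $c,c^*$ and $a^*,a,b,b^*$ induce a $P_2+P_4$.

Applied to $uy$, this gives $W_0=D'$, and the vertices of $D'$ are isolated in $W$. Let $C=N(D')$. For $c\in C$, $w_1\in W_1$ and $w_2\in W_2$,
\begin{equation}\label{eq:iff}
c \text{ sees } w_1 \iff c \text{ sees } y, \qquad\quad c \text{ sees } w_2 \iff c \text{ sees } u.
\end{equation}
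For if $c$ saw exactly one of $w_1$ and $y$, the other would violate (\ref{eq:third}) for the resulting cross edge. The second statement is symmetric.

\begin{clai}
A vertex of $D$ can be guessed.
\end{clai}
\begin{myproof}
Suppose first that $W_1$ and $W_2$ are both nonempty. We show that a vertex of minimum degree in $G$ among the isolated vertices of $W$ belongs to $D'$.

If every vertex of $C$ sees both $u$ and $y$, then by (\ref{eq:iff}) each vertex of $W_1\cup W_2$ is complete to $C$. It also sees $d_1$ or $d_2$, so its degree exceeds that of every vertex of $D'$. Otherwise, by (\ref{eq:third}) and symmetry, some $c\in C$ sees $u$ and misses $y$. Then $c$ is complete to $W_2$ and misses $W_1$. Applying (\ref{eq:third}) to the edges from $c$ to $W_2$ shows that every vertex of $W_1$ is complete to $W_2$. So $D'$ is exactly the set of isolated vertices of $W$.

Now let $W_2=\emptyset$. If $|W_1|\le1$, list two vertices of $W$, or the only one. If $|W_1|\ge2$, choose $p\in V\setminus W$ with as many neighbors in $W$ as possible, subject to not being complete to $W$. Comparison with $d_1$ shows that $p$ has at least $|W_1|$ neighbors in $W$. If $p\notin C$, it follows that $p$ is complete to $W_1$. If $p\in C$, then $p$ sees only one vertex of $D'$. So it sees a vertex of $W_1$, and by (\ref{eq:iff}) it sees them all. In both cases, any vertex of $W\setminus N(p)$ belongs to $D'$.
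\end{myproof}

Let $v\in D$. As in \cite{BMN}, let $B$ be the set of vertices at distance $2$ from $v$, and let $A$ be the set of vertices at larger distance. Then $D\setminus\{v\}\subseteq A$. An edge at $v$ is anticomplete to $A$, so $A$ is $P_4$-free. Hence each component of $A$ has diameter at most $2$. It contains exactly one vertex of $D$, which is universal in it.

Let $K_0,\dots,K_r$ be the sets of universal vertices of these components, and let $B_0=B$. The $B$-exact transversals, extended by $v$, are exactly the e.d.s containing $v$. It remains to check that this frame is rigid.

Let $T,T'$ be $B'$-exact and differ on $B'$ in some position. Then some $b\in B'$ sees $t_i$ and $t'_j$ with $i\ne j$. Let $a$ be a common neighbor of $v$ and $b$. If $t_\ell\neq t_\ell'$ for some $\ell\notin\{i,j\}$, then $t_\ell,t'_\ell$ and $v,a,b,t_i$ induce a $P_2+P_4$. So the frame is rigid, and Lemma~\ref{lem:frame} completes the proof of Theorem~\ref{thm:p2p4}.

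\section{The WED Problem for $\{2P_3,S_{1,2,2}\}$-Free Graphs}\label{sec:2p3}

\begin{theorem}\label{thm:2p3}
For $\{2P_3,S_{1,2,2}\}$-free graphs, the WED problem can be solved in time $O(n+m)$.
\end{theorem}

Let $G$ be $\{2P_3,S_{1,2,2}\}$-free. In this class, one cross edge determines all cells but two. First,
\begin{equation}\label{eq:both}
\text{a vertex in a third cell sees both ends of a cross edge or neither.}
\end{equation}
Indeed, if $ab$ is a cross edge and such a vertex $c$ sees $a$ but misses $b$, then the path $c^*,c,a,b,b^*$ and the vertex $a^*$ induce an $S_{1,2,2}$.

If $w_1\in W_1$ sees $w\in W_0$, then $w^*,w,w_1$ and $d_2,y,u$ induce a $2P_3$. By symmetry, $W_0$ is anticomplete to $W_1\cup W_2$. Since $W_0$ is also anticomplete to the path $d_1,u,y$, it is $P_3$-free. So every component $L$ of $W_0$ is a component of $W$, is a clique, and contains exactly one vertex $d_L\in D'$.

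These components can be recognized. Let $S$ be the set of vertices that see exactly one of $u$ and $y$. By (\ref{eq:both}), $d_L$ has no neighbor in $S$, whereas every vertex of $W_1\cup W_2$ sees $d_1\in S$ or $d_2\in S$. Thus a component of $W$ lies in $W_0$ if and only if one of its vertices has no neighbor in $S$. For each such component $L$,
\begin{equation}\label{eq:cell}
N[d_L]=L\cup\bigl(N(L)\cap N(u)\cap N(y)\bigr).
\end{equation}
\begin{myproof}
A neighbor of $d_L$ outside $L$ is not in $W$, so by (\ref{eq:both}) it sees both $u$ and $y$. Conversely, let $x$ see $u$, $y$ and some $w\in L$. If $x\notin N[d_L]$, then $xw$ is a cross edge, and one of $u,y$ is in a third cell for it. That vertex sees $x$ and misses $w$, contrary to (\ref{eq:both}).
\end{myproof}

The sets in (\ref{eq:cell}) are disjoint and can be computed in linear time. For each $L$, choose a lightest vertex of $L$ with this closed neighborhood. The vertices not yet dominated form $N[d_1]\cup N[d_2]$, and Lemma~\ref{lem:pair} supplies a lightest pair for them. The result is an e.d.\ of weight at most $\omega(D)$. This proves Theorem~\ref{thm:2p3}.

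\section{Hardness of the Remaining Cases}\label{sec:limits}

\begin{corollary}\label{cor:dich}
Let $F$ be a connected graph. If $F$ is an induced subgraph of $P_6$, then WED is solvable in linear time on $F$-free graphs. Otherwise, ED is \NP-complete on $F$-free graphs.
\end{corollary}
\begin{myproof}
The first statement follows from Theorem~\ref{thm:p6}. Any other connected $F$ contains a triangle, a longer induced cycle, an induced claw, or an induced $P_7$. The $F$-free graphs then include all bipartite, chordal, claw-free, or $P_7$-free graphs, respectively, and ED is \NP-complete on each of these classes \cite{YL,BMN}.
\end{myproof}

For every fixed $s$, WED is also polynomial on $(P_6+sP_2)$-free graphs \cite{BG,BM,LPL}. A routine reduction shows that a bound with a fixed exponent cannot be expected for all these classes.

\begin{proposition}
Unless $\mathrm{FPT}=\mathrm{W}[1]$, no algorithm solves WED on $sP_2$-free graphs, for all $s$, in time $f(s)\,n^{O(1)}$ with $f$ computable.
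\end{proposition}
\begin{myproof}
Deciding whether a graph $H$ has an e.d.\ of size $t$ is $\mathrm{W}[1]$-hard with parameter $t$ \cite{DF}. Form a clique $U=V(H)$ and pairwise anticomplete cliques $L_1,\dots,L_t$, each consisting of a copy of $V(H)$ and one extra vertex. Join each copy of $x$ to $N_H[x]\subseteq U$. The extra vertices get weight $1$, and all others get weight $0$.

An e.d.\ of the new graph dominates the extra vertices, so it contains exactly one vertex of each $L_i$. It contains no vertex of $U$, since every such vertex has a neighbor in $L_1$. Hence an e.d.\ of weight $0$ exists if and only if $H$ has an e.d.\ of size $t$. The new graph is covered by $t+1$ cliques and is therefore $(t+2)P_2$-free.
\end{myproof}

It remains open whether linear time is possible for $(P_2+P_6)$-free graphs, and whether Theorem~\ref{thm:p6} can be achieved by a robust algorithm.

\end{document}
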